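\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Laplace}{\triangle}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Dividing sets as nodal sets of Courant-sharp eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a convex surface whose dividing set cuts it into $\nu$ regions. We show that the contact structure near $S$ can be written, after an isotopy, as $\ker(u\,dt-\star du)$ with $u$ a $k$-th eigenfunction of a Laplacian if and only if $k\ge\nu-1$. Thus Courant's theorem is the only obstruction. If the conformal class is prescribed, there is a second one: the nodal set of a $k$-th eigenfunction has length $O(k)$ in a fixed background metric. The least possible $k$ is then comparable to $\nu$ plus the length of the isotopy class of the dividing set. This gives a negative answer to a question of Enciso, Peralta-Salas and Steinerberger.
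\end{abstract}

\maketitle

Answering a question of Komendarczyk \cite{Komendarczyk}, Lisi \cite{Lisi} proved that the dividing set of any convex surface is the nodal set of an eigenfunction of the Laplacian, for a metric adapted to the contact structure. His theorem does not say where in the spectrum this eigenfunction lies. We determine exactly which positions can occur. We also determine them, up to multiplicative constants, when the conformal class of the metric is given in advance.

Throughout, $S$ is a closed, connected, oriented surface, and contact structures are co-oriented.

\begin{definition}
A metric on a contact 3-manifold $(M,\xi)$ is \emph{adapted} if $\star\alpha=d\alpha$ for some contact form $\alpha$ with kernel $\xi$.
\end{definition}

\begin{definition}[\cite{Giroux}]
A surface $S\subset(M,\xi)$ is \emph{convex} if it has a neighbourhood $S\times I$ on which $\xi$ is the kernel of a form $\alpha_0=f\,dt+\beta$, where $f$ and $\beta$ do not depend on $t\in I$. We orient $S$ by $i_{\partial_t}(\alpha_0\wedge d\alpha_0)$. The multicurve $\Gamma=f^{-1}(0)$ is the \emph{dividing set}, and $S_\pm=\{\pm f>0\}$. The components of $S\setminus\Gamma$ are called \emph{regions}, and $\nu$ denotes their number.
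\end{definition}

We write $\Laplace=\star d\star d$ on functions, and list the eigenvalues of $-\Laplace$ with multiplicity as $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. A \emph{$k$-th eigenfunction} is one with eigenvalue $\lambda_k$. By Courant's theorem it has at most $k+1$ nodal domains, and it is called \emph{Courant-sharp} if it has exactly that many.

\begin{theorem}\label{T:metric}
Let $S\subset (M,\xi)$ be a convex surface with $\nu$ regions, and let $k\ge\nu-1$. There are a surface $S'$, isotopic to $S$ through convex surfaces, a metric $g$ on $S'$ and a $k$-th eigenfunction $u$ of $g$, such that
\[
\xi=\ker(u\,dt-\star du)
\]
on a neighbourhood $S'\times I$ of $S'$. The eigenvalue $\lambda_k$ is simple and equal to $1$, and $dt^2+g$ extends to an adapted metric on $M$.

If $k<\nu-1$, there are no such $S'$, $g$ and $u$, whether or not $\lambda_k$ is simple.
\end{theorem}

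Komendarczyk \cite{Komendarczyk} realized a contractible circle on any $S$ with $k=1$. The best previous bound for general configurations that we know of is due to Krauz \cite{Krauz}. He showed that any $n$ disjoint ovals on the sphere form the nodal set of a $k$-th eigenfunction with $n\le k\le Cn$ for an absolute constant $C$, and he also controlled the curvature, which we do not. For these configurations we obtain $k=n$, and every larger value. Maji, Mukherjee and Saha \cite{MMS} constructed metrics with many Courant-sharp eigenfunctions, but did not prescribe their nodal sets.

In dimensions at least three, every connected separating hypersurface is the nodal set of a first eigenfunction \cite{EP}. Enciso, Peralta-Salas and Steinerberger \cite{EPS} showed that this remains true in every conformal class, up to a $C^0$-small deformation of the hypersurface, and asked whether the same holds for surfaces. It does not, because of the following estimate.

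\begin{theorem}\label{T:length}
For every metric $g_0$ on $S$ there is a constant $C$ with the following property. If $g$ is conformal to $g_0$ and $k\ge1$, then the nodal set of any $k$-th eigenfunction of $g$ has $g_0$-length at most $Ck$. For every large $k$, some such nodal set has $g_0$-length at least $k/C$.
\end{theorem}

This should be distinguished from the bounds related to Yau's conjecture, such as that of Dong \cite{Dong} or the sharp bound announced in \cite{OpenAI}. Their constants depend on $g$, whereas here nothing is assumed about the conformal factor.

Up to constants, length is the only further obstruction. Fix $g_0$ and a dividing set $\Gamma$. Let $\ell(\Gamma)$ be the infimum of the $g_0$-lengths of the multicurves isotopic to $\Gamma$. Let $\kappa(\Gamma)$ be the least $k$ for which one of these multicurves is the nodal set of a $k$-th eigenfunction of a metric conformal to $g_0$.

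\begin{theorem}\label{T:conformal}
There is a constant $C$, depending only on $(S,g_0)$, such that every dividing set $\Gamma$ satisfies
\[
\max\{\nu-1,\ \ell(\Gamma)/C\}\ \le\ \kappa(\Gamma)\ \le\ \nu-1+C\,\ell(\Gamma).
\]
Every $k\ge\kappa(\Gamma)$ also occurs, with $\lambda_k$ simple.
\end{theorem}

We do not determine the best constants in Theorems \ref{T:length} and \ref{T:conformal}.

\begin{corollary}\label{C:conformal}
\begin{enumerate}[(i)]
\item If all components of $\Gamma$ are contractible, then $\kappa(\Gamma)=\nu-1$ in every conformal class. Otherwise, $\kappa(\Gamma)$ is unbounded as the conformal class varies.
\item For any $g_0$ and $k$, there is a contractible embedded circle in $S$ such that no sufficiently $C^0$-small deformation of it is the nodal set of a $k$-th eigenfunction of a metric conformal to $g_0$.
\end{enumerate}
\end{corollary}

As in \cite{Lisi}, we pass from surfaces to contact structures by Giroux's results \cite{Giroux}; see also \cite{Geiges}. Besides the invariance of the dividing set, up to isotopy, under isotopies through convex surfaces, we need the following.

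\begin{theorem}[Giroux]\label{T:Giroux}
Let $S\subset(M,\xi)$ be convex, with $\alpha_0=f\,dt+\beta$ as above. Let $\alpha=u\,dt+\beta'$ be a $t$-invariant contact form on $S\times\R$ that induces the same orientation of $S$.
\begin{enumerate}[(i)]
\item If $\beta'$ is a positive multiple of $\beta$, then the germ of $\xi$ along $S$ is contactomorphic to the germ of $\ker\alpha$ along $S\times\{0\}$.
\item If $\{\pm u>0\}=S_\pm$, the same holds after an isotopy of $S$ through convex surfaces.
\end{enumerate}
\end{theorem}

This reduces Theorem \ref{T:metric} to a statement about $S$ alone. We prove it for curves with crossings as well, since that case is needed for Theorem \ref{T:conformal}.

\begin{definition}
A \emph{nodal pattern} is a non-empty set $\Gamma=f^{-1}(0)\subset S$, where $f$ is a smooth function that, near each of its zeros, equals $\Re z^m$ for some $m\ge1$ in some smooth oriented chart $z$ centred there. The points with $m\ge2$ are its \emph{vertices}.
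\end{definition}

Dividing sets are the nodal patterns without vertices. By Cheng's theorem \cite{Cheng}, the nodal set of any non-constant eigenfunction is a nodal pattern up to a homeomorphism of $S$, and contains only finitely many critical points.

\begin{theorem}\label{T:nodal}
Let $\Gamma=f^{-1}(0)$ be a nodal pattern with $\nu$ regions. Then $\Gamma$ is the nodal set of a $k$-th eigenfunction $u$ of some metric on $S$ if and only if $k\ge\nu-1$. In that case we may take $\lambda_k$ simple and $u/f$ smooth and positive.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:metric}]
Take $g$ and $u$ from Theorem \ref{T:nodal}, and scale $g$ so that $\lambda_k=1$. Let $\Omega$ be the area form of $g$, and put $\alpha=u\,dt-\star du$. For the metric $dt^2+g$ and the orientation $dt\wedge\Omega$,
\[
d\alpha=du\wedge dt+u\,\Omega=\star\alpha .
\]
Since $u/f>0$, we have $|\alpha|^2=u^2+|du|^2>0$ and $\{\pm u>0\}=S_\pm$. So $\alpha$ is a contact form inducing the given orientation, and Theorem \ref{T:Giroux}(ii) provides $S'$.

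Shrink $I$ and extend $\alpha$ to a contact form for $\xi$ on $M$. The metrics with $\star\alpha=d\alpha$ are exactly those of the form $a^{-2}\alpha^2+a^{-1}d\alpha(\cdot,J\cdot)$, where $a$ is a positive function and $J$ is a complex structure on $\xi$ compatible with $d\alpha$, extended by zero on the Reeb field. The pairs $(a,J)$ are the sections of a bundle with contractible fibres, so the metric extends to $M$.

Conversely, if $\xi=\ker(u\,dt-\star du)$ near $S'$, then $u^{-1}(0)$ is a dividing set of $S'$. Hence $u$ has $\nu$ nodal domains, and $k\ge\nu-1$.
\end{proof}

The isotopy cannot always be dispensed with. The characteristic foliation of $S'$ consists of the gradient lines of $u$, so it has no closed leaf, for instance. Being a gradient foliation turns out to be the only condition.

\begin{proposition}\label{P:noisotopy}
Suppose that the form $\beta$ is a positive multiple of $-\star d\psi$, for some function $\psi$ and some metric on $S$. Then the first part of Theorem \ref{T:metric} holds with $S'=S$, except that we claim simplicity of $\lambda_k$ only for $k=\nu-1$.
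\end{proposition}

The existence parts of Theorems \ref{T:length}, \ref{T:conformal} and \ref{T:nodal} come from a single construction. A \emph{potential with $n$ poles} on a Riemann surface is a function $h$ that is harmonic except at $n\ge2$ points $p_i$, near which $h=-m_i\log|z|$ for some holomorphic chart $z$ and some real \emph{charge} $m_i\ne0$.

\begin{proposition}\label{P:main}
Let $h$ be a potential with $n$ poles on $(S,g_0)$, and let $k\ge n-1$. There is a metric conformal to $g_0$ with $\lambda_k$ simple, whose $k$-th eigenfunction $u$ has the same sign as $h$ everywhere. Away from the poles, $u/h$ is smooth and positive.
\end{proposition}

We first deduce Theorem \ref{T:nodal} from Proposition \ref{P:main}, and then prove the proposition. The last three sections treat Theorem \ref{T:length}, Theorem \ref{T:conformal} and Proposition \ref{P:noisotopy}.

\section*{Proof of Theorem \ref{T:nodal}}

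We need a potential with as few poles as the maximum principle allows. For related realizations of planar configurations by harmonic functions and lemniscates, see \cite{EJN,LL,BEL}.

\begin{lemma}\label{L:poles}
Let $\Gamma=f^{-1}(0)$ be a nodal pattern. There are a complex structure on $S$, for which the given charts at the vertices are holomorphic near the vertices, and a potential $h$ with exactly one pole in each region, such that $h=f$ near $\Gamma$ and $h$ has the sign of $f$ everywhere.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:nodal}]
The condition $k\ge\nu-1$ is necessary by Courant's theorem. It is sufficient by Lemma \ref{L:poles} and Proposition \ref{P:main} with $n=\nu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:poles}]
Near the vertices, use the given charts. Along each remaining arc or circle of $\Gamma$, choose a function $\theta$ with $df\wedge d\theta>0$. On a circle we take $\theta$ circle-valued, and near the ends of an arc we take it equal to $\Im z^m$ plus a constant. Declaring $f+i\theta$ holomorphic gives a complex structure near $\Gamma$ for which $f$ is harmonic.

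Choose $\delta>0$ so small that $\{|f|\le2\delta\}$ lies in this neighbourhood and contains no critical points of $f$ other than the vertices. Each region retracts onto its intersection $\Sigma$ with $\{|f|\ge\delta\}$, so $\Sigma$ is a compact connected surface with boundary. Let $\gamma$ be its genus. The function $|f|$ and its harmonic conjugate identify collars of the boundary circles with flat cylinders, say of circumferences $l_1,\dots,l_b$.

We build a model for $\Sigma$ from the cylinder $[0,\infty)\times\R/L\Z$, where $L=\sum l_j$ and the first coordinate is called $y$. Cut the part $\{y\le1\}$ along vertical segments into rectangles of widths $l_1,\dots,l_b$, and glue the two vertical sides of each rectangle to one another. For $j=1,\dots,\gamma$, slit the cylinder along the two segments $[2j,2j+1]\times\{0,L/2\}$, and glue the left side of each to the right side of the other. Finally, add a point at $y=\infty$.

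All the gluings are horizontal translations. The result is therefore a compact connected Riemann surface $\Sigma'$ on which $y$ is harmonic, including at the cone points, except for a logarithmic pole at the added point. Its boundary circles have lengths $l_1,\dots,l_b$, and its Euler characteristic is $2-b-2\gamma$.

By the classification of surfaces, there is an orientation-preserving diffeomorphism $\Sigma\to\Sigma'$ that is an isometry of flat collars near the boundary, with $y=|f|-\delta$ there. Pull back the complex structure, and set $h=\pm(\delta+y)$ on $\Sigma$, with the sign of $f$. Do this in each region, and set $h=f$ on $\{|f|\le\delta\}$.
\end{proof}

\section*{Proof of Proposition \ref{P:main}}

From now on, gradients, Laplacians and integrals refer to a background metric $g_0$. For a smooth function $\rho>0$, let $\lambda_k(\rho)$ be the $k$-th eigenvalue of $\rho g_0$. These are the min-max values of $\int|\nabla\phi|^2/\int\rho\phi^2$, so they depend continuously on $\rho$ in the uniform norm. A function $u$ is an eigenfunction of $\rho g_0$ with eigenvalue $1$ exactly when
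\begin{equation}\label{E:eigen}
-\Laplace u=\rho u .
\end{equation}

We use a variant of the substitution $u=\sin F$ from \cite{Lisi}. If $(u,\rho)$ satisfies \eqref{E:eigen}, then for each $\tau>0$ so does the pair
\begin{equation}\label{E:tanh}
u_\tau=\frac{\tanh\tau u}{\tau},\qquad
\rho_\tau=\frac{2\tau u}{\sinh 2\tau u}\,\rho+\frac{2\tau^2|\nabla u|^2}{\cosh^2\tau u}.
\end{equation}
This family extends smoothly to $\tau=0$, where it equals $(u,\rho)$.

Two lemmas control the position of the eigenvalue $1$ in the spectrum. The first keeps it low by Neumann bracketing, which is also the tool used in \cite{Krauz}. The second raises it to any desired position.

\begin{lemma}\label{L:bracket}
Let $\rho\ge0$ be a smooth function supported in $n$ disjoint compact connected subsurfaces $\Sigma_i$. Suppose that $\int_{\Sigma_i}\rho\phi^2\le\frac12\int_{\Sigma_i}|\nabla\phi|^2$ whenever $\int_{\Sigma_i}\phi=0$. Then $\lambda_n(\rho')>1$ for every $\rho'>0$ that is uniformly close enough to $\rho$.
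\end{lemma}

\begin{lemma}\label{L:raise}
Let $u\not\equiv0$ and $\rho>0$ satisfy \eqref{E:eigen}, and suppose that $\lambda_k(\rho)\ge1$.
\begin{enumerate}[(i)]
\item There is a $\tau\ge0$ with $\lambda_k(\rho_\tau)=1$.
\item There is a solution $(u',\rho')$ of \eqref{E:eigen}, with $u'/u$ and $\rho'$ smooth and positive, for which $\lambda_k(\rho')=1$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:main}]
The function $h$ has finitely many critical points, since $\partial h$ is a non-zero meromorphic differential. Near each of them, $h=c+\Re z^m$ in a holomorphic chart, with $m\ge2$. We may take $g_0$ to be Euclidean in these charts and in the charts at the poles.

Fix a smooth radial function $b$ on $\C$ with $b=-\log|z|$ for $|z|\ge1$ and $\Laplace b<0$ for $|z|<1$. Note that $b\ge0$ on the unit disc. For small $\epsilon$, define
\[
u=m_i\bigl(\log(1/\epsilon)+b(z/\epsilon)\bigr)
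\]
on the disc $\Sigma_i=\{|z|\le\epsilon\}$ around $p_i$, and $u=h$ elsewhere. Then $u$ is smooth and satisfies \eqref{E:eigen}, where $\rho$ is smooth, vanishes outside the discs, is positive in their interiors, and is at most $C\epsilon^{-2}/\log(1/\epsilon)$. By the Poincar\'e inequality on a disc of radius $\epsilon$, the hypothesis of Lemma \ref{L:bracket} holds once $\epsilon$ is small.

It remains to make $\rho$ positive by a uniformly small change. First pass to $(u_\tau,\rho_\tau)$ with $\tau>0$ small. Then $\rho_\tau$ vanishes only at the critical points of $h$. Near such a point, multiply $u_\tau$ by $\psi=1-\delta\chi(|z|^2)$, where $\chi(s)=s$ near $0$ and $\chi$ vanishes outside a small interval. Since the radial derivative satisfies $r\partial_rh=m(h-c)$, the product solves \eqref{E:eigen} with coefficient
\[
\rho_\tau+\frac{\delta}{\psi}\left(\Laplace\bigl[\chi(|z|^2)\bigr]+4m\,\chi'(|z|^2)\,\frac{2\tau(h-c)}{\sinh2\tau h}\right).
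\]
The expression in large parentheses is smooth: if $c=0$ the singularity is removable, and if $c\ne0$ we may assume that $h\neq0$ in the chart. It is independent of $\delta$, and is at least $4$ at $z=0$. So the new coefficient is positive everywhere for small $\delta>0$.

We now have a solution of \eqref{E:eigen} with positive coefficient and, by Lemma \ref{L:bracket}, with $\lambda_n>1$. As $1$ is an eigenvalue, $\lambda_{n-1}\ge1$. Lemma \ref{L:raise}(ii) therefore applies to every $k\ge n-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:bracket}]
The functions with mean zero on each $\Sigma_i$ form a closed subspace of $H^1(S)$ of codimension $n$. It contains no non-zero constant, so $\int\phi^2\le C\int|\nabla\phi|^2$ on it. For $\rho'$ close to $\rho$, we then have $\int\rho'\phi^2\le\frac34\int|\nabla\phi|^2$ on this subspace, and so $\lambda_n(\rho')\ge4/3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:raise}]
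Near a regular point of the nodal set of $u$, we have $\rho_\tau\ge c\tau^2$ on a set of area at least $c/\tau$, for large $\tau$. Thus $\int\rho_\tau\to\infty$. Korevaar's inequality \cite{Korevaar} states that $\lambda_k(\rho)\int\rho\le Ck$ for all $\rho>0$, so $\lambda_k(\rho_\tau)\to0$. Continuity now gives (i).

For (ii), consider all solutions $(u',\rho')$ with $u'/u$ and $\rho'$ smooth and positive and $\lambda_k(\rho')=1$. They exist by (i). Choose one for which the eigenspace $E$ of the eigenvalue $1$ has the least dimension, and rename it $(u,\rho)$. Write $\dim E=m+1$ and $\lambda_j=\dots=\lambda_{j+m}=1$, so that $j\le k\le j+m$. Suppose that $m\ge1$.

Let $D$ be a disc whose closure lies in a nodal domain. For $w\in C_c^\infty(D)$ and small $s$, the function $(1+sw)u$ solves \eqref{E:eigen} with the positive coefficient
\[
\rho-s\,\frac{\dv(u^2\nabla w)}{u^2(1+sw)} .
\]
If $\phi\in E$, the quotient $a=\phi/u$ satisfies $\dv(u^2\nabla a)=0$ in $D$. Two integrations by parts then give
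\[
q_w(\phi):=\int a^2\dv(u^2\nabla w)=2\int w\,u^2|\nabla a|^2 .
\]
By first-order perturbation theory \cite{Kato}, the perturbed eigenvalues with indices $j,\dots,j+m$ are $1+s\mu_i+o(s)$, where the $\mu_i$ are the eigenvalues of $q_w$ on $E$ relative to $\int\rho\phi^2$. The error is uniform for $w$ in a bounded subset of a finite-dimensional space.

Fix $w_0\ge0$, not identically zero. By unique continuation, $q_{w_0}$ is positive definite on $E/\R u$. For small $s>0$, perturbing by $w_0$ makes $\lambda_j=1$ simple, and perturbing by $-w_0$ makes $\lambda_{j+m}=1$ simple. By minimality, $j<k<j+m$. In particular, $m\ge2$.

We claim that some $q_{w_1}$ is not a multiple of $q_{w_0}$. Otherwise, letting $w$ concentrate at a point $x\in D$ shows that each form $\phi\mapsto|\nabla(\phi/u)(x)|^2$ is a multiple of $q_{w_0}$. Take a $q_{w_0}$-orthonormal pair $ua_1,ua_2\in E$. The gradients of $a_1$ and $a_2$ are then orthogonal and of equal length throughout $D$. On an open set where they do not vanish, one of $a_1\pm ia_2$ is holomorphic, so $a_1$ and $a_2$ are harmonic. The equations $\dv(u^2\nabla a_i)=0$ now force $\nabla u=0$ on this set. This contradicts $\Laplace u=-\rho u\ne0$, and the claim follows.

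Now perturb by $w=w_0\cos\theta+w_1\sin\theta$, with $\theta\in[0,\pi]$. None of the forms $q_w$ vanishes. Hence, for a fixed small $s>0$, the eigenvalue $1$ has multiplicity at most $m$ for every $\theta$. On the other hand, $\lambda_k>1$ at $\theta=0$ and $\lambda_k<1$ at $\theta=\pi$. So $\lambda_k=1$ for some $\theta$, which contradicts minimality. Thus $m=0$.
\end{proof}

\section*{Proof of Theorem \ref{T:length}}

In this section, $C$ denotes constants depending only on $(S,g_0)$. The idea is to trade the arbitrary coefficient $\rho$ for a controlled one, $P$, at the cost of a drift term that is bounded in $L^2$.

\begin{lemma}\label{L:localize}
Let $\rho$ be smooth, and suppose that the form $Q(\phi)=\int(|\nabla\phi|^2-\rho\phi^2)$ has Morse index at most $k$, where $k\ge1$. Then there is a smooth function $P>0$ such that
\[
Q(\phi)+\int P\phi^2\ge0\ \text{ for all }\phi,
\qquad
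\int\bigl(P+|\Laplace\log P|\bigr)\le Ck .
\]
\end{lemma}

\begin{lemma}\label{L:Dong}
Let $v$ and $P>0$ be smooth, let $B\ge0$ be continuous, and suppose that $|\Laplace v|\le B|\nabla v|+P|v|$. Then the curve $\{v=0,\ \nabla v\ne0\}$ has length at most $C\mathcal E$, where
\[
\mathcal E=1+\int\bigl(P+B^2+|\Laplace\log P|\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:length}]
Let $u$ be a $k$-th eigenfunction of $g$, and write $\lambda_k\,g=\rho g_0$. Then \eqref{E:eigen} holds and $Q$ has Morse index at most $k$. Take $P$ from Lemma \ref{L:localize}. The lowest eigenvalue of $-\Laplace-\rho+aP$ is negative for $a=0$ and non-negative for $a=1$. So, for some $a\in(0,1]$, there is a smooth function $\psi>0$ with
\[
-\Laplace\psi=(\rho-aP)\psi .
\]
Dividing by $\psi$ and integrating gives
\[
\int|\nabla\log\psi|^2+\int\rho=a\int P\le Ck .
\]
The function $v=u/\psi$ has the same nodal set as $u$, and satisfies
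\[
\Laplace v=-2\langle\nabla\log\psi,\nabla v\rangle-aPv .
\]
Since $\rho>0$, Lemma \ref{L:Dong} applies with $B=2|\nabla\log\psi|$ and $\mathcal E\le Ck$. The nodal set contains only finitely many critical points, so the upper bound follows.

For the lower bound, fix a meromorphic function $F$ on $S$ of degree $d\ge1$. The potential $\log|(F^N+1)/(F^N-1)|$ has at most $2dN$ poles. Its zero set is the preimage under $F$ of $2N$ meridians of the Riemann sphere, and so has length at least $N/C$. Apply Proposition \ref{P:main} with $N=\lfloor(k+1)/2d\rfloor$.
\end{proof}

The proof of Lemma \ref{L:localize} counts disjointly supported test functions, in the spirit of \cite{Korevaar}.

\begin{proof}[Proof of Lemma \ref{L:localize}]
Call an open set \emph{stable} if $Q\ge0$ on the functions compactly supported in it. There are at most $k$ pairwise disjoint unstable sets. Fix a small $r_0$, depending only on $g_0$, and consider balls whose radii are of the form $2^{-j}r_0$ with $j\ge0$. Since $\rho$ is bounded, all sufficiently small balls are stable.

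Choose balls $B_i=B(x_i,r_i)$ inductively, taking $B_i$ to be a ball of least radius for which $B_i\setminus\bigcup_{j<i}\overline{B_j}$ is unstable. These unstable sets are disjoint, so the process stops after $n\le k$ steps. By construction:
\begin{enumerate}[(a)]
\item for every ball $B$ of radius $r_i/2$, the set $B\setminus\bigcup_{j<i}\overline{B_j}$ is stable;
\item for every ball $B$ of radius $r_0$, the set $B\setminus\bigcup_{j\le n}\overline{B_j}$ is stable.
\end{enumerate}

For each $i$, choose smooth functions $\eta_i$ and $\chi_{i,l}$ with $\eta_i^2+\sum_l\chi_{i,l}^2=1$, such that $\eta_i$ vanishes near $\overline{B_i}$, each $\chi_{i,l}$ is supported in a ball of radius $r_i/2$ inside $B(x_i,4r_i)$, and
\[
e_i:=|\nabla\eta_i|^2+\sum_l|\nabla\chi_{i,l}|^2\le Cr_i^{-2}.
\]
Such functions are obtained by rescaling one fixed Euclidean model. Given $\phi$, put $\phi_0=\phi$ and $\phi_i=\eta_i\phi_{i-1}$. Expanding the gradients (the IMS localization formula) and using (a), we find
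\begin{align*}
Q(\phi_{i-1})&=Q(\phi_i)+\sum_lQ(\chi_{i,l}\phi_{i-1})-\int e_i\phi_{i-1}^2\\
&\ge Q(\phi_i)-Cr_i^{-2}\int_{B(x_i,4r_i)}\phi^2 .
\end{align*}
In the same way, (b) and a fixed partition of unity give $Q(\phi_n)\ge-C\int\phi^2$. Therefore
\begin{equation}\label{E:IMS}
Q(\phi)\ge-C\int\phi^2-C\sum_{i=1}^n r_i^{-2}\int_{B(x_i,4r_i)}\phi^2 .
\end{equation}

Let $\delta_i$ be the squared distance from $x_i$, modified outside $B(x_i,4r_0)$ by a fixed non-decreasing cutoff so as to be smooth on $S$. Then $\Laplace\delta_i=4+O(\delta_i)$ and $|\nabla\delta_i|^2=4\delta_i+O(\delta_i^2)$. It follows that $p_i=r_i^2/(r_i^2+\delta_i)^2$ satisfies
\[
\int p_i\le C,\qquad \Laplace\log p_i=-8p_i+O(1),\qquad p_i\ge (17r_i)^{-2}\ \text{ on }B(x_i,4r_i).
\]
Put $p_0=1$ and $P=C_1\sum_{i=0}^np_i$. For a large enough $C_1$, depending only on $g_0$, \eqref{E:IMS} gives the first assertion, and $\int P\le Ck$. The convexity of $(y_i)\mapsto\log\sum e^{y_i}$ yields
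\[
\Laplace\log P\ge\frac{\sum p_i\,\Laplace\log p_i}{\sum p_i}\ge-CP .
\]
Since $\Laplace\log P$ has integral zero, its $L^1$ norm is at most $Ck$.
\end{proof}

For Lemma \ref{L:Dong} we follow the method of Dong \cite{Dong}, with an extra divergence term to absorb the drift.

\begin{proof}[Proof of Lemma \ref{L:Dong}]
We use two standard estimates on $(S,g_0)$. If $\Laplace y=\dv Y$, then $\|\nabla y\|_{L^2}\le\|Y\|_{L^2}$. If $\Laplace y=F$, then $\|\nabla y\|_{L^1}\le C\|F\|_{L^1}$, because the gradient of the Green function is $O(1/\mathrm{dist})$. In particular, $\int|\nabla\log P|\le C\mathcal E$.

Let $W=1+B^2/P$, and let $K$ be the curvature of $\hat g=Pg_0$. Since $PK=K_{g_0}-\frac12\Laplace\log P$, we have
\begin{equation}\label{E:mass}
\int P\,(W+1+|K|)\le C\mathcal E .
\end{equation}

In this paragraph only, all operators and norms are those of $\hat g$. For $\epsilon>0$, set
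\[
q=|\nabla v|^2+v^2+\epsilon,\qquad \varphi=\Laplace v .
\]
The hypothesis and the Cauchy--Schwarz inequality give $\varphi^2\le Wq$. Let $A$ be the trace-free part of the Hessian of $v$, and let $T=A\nabla v+v\nabla v$. Then $\frac12\nabla q=T+\frac12\varphi\nabla v$, and Bochner's formula reads
\[
\tfrac12\Laplace q=|A|^2+\tfrac12\varphi^2+\langle\nabla\varphi,\nabla v\rangle+(K+1)|\nabla v|^2+v\varphi .
\]
These two identities give
\begin{multline*}
\tfrac12\Laplace\log q-\dv\frac{\varphi\nabla v}{q}\\
=\frac{|A|^2-\frac12\varphi^2+(K+1)|\nabla v|^2+v\varphi}{q}
-\frac{2|T|^2-\frac12\varphi^2|\nabla v|^2}{q^2}.
\end{multline*}
In dimension two, $|A\nabla v|=|A||\nabla v|/\sqrt2$. Hence $2|T|^2\le(|A|^2+2|\nabla v|^2)\,q$, by Cauchy--Schwarz. Using also $v\varphi\ge-\frac12(v^2+\varphi^2)$, we conclude that
\[
\tfrac12\Laplace\log q-\dv\frac{\varphi\nabla v}{q}\ \ge\ -\frac{\varphi^2}{q}-1-|K|\ \ge\ -(W+1+|K|).
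\]

Now multiply by $P$ and return to $g_0$, keeping the same functions $q$ and $\varphi$. We obtain
\[
\tfrac12\Laplace\log q=\dv Y+F,\qquad Y=\frac{\varphi\nabla v}{q},
\]
where $|Y|^2\le PW$ and $F\ge-P(W+1+|K|)$. Since $\int F=0$, \eqref{E:mass} gives $\|F\|_{L^1}\le C\mathcal E$ and $\|Y\|_{L^2}^2\le C\mathcal E$. By the two standard estimates, $\int|\nabla\log q|\le C\mathcal E$.

Consider the vector field $X=\nabla v/\sqrt{Pq}$. It satisfies $|X|\le1$ and
\[
|\dv X|\le\sqrt{PW}+\tfrac12|\nabla\log q|+\tfrac12|\nabla\log P| ,
\]
so $\int|\dv X|\le C\mathcal E$, uniformly in $\epsilon$. For each regular value $s$ of $v$, the divergence theorem on $\{v>s\}$ gives $\int_{\{v=s\}}|X|\le C\mathcal E$. Letting $s\to0$, we get the same bound for the integral of $|X|$ over $\{v=0,\ \nabla v\ne0\}$. On this curve, $|X|$ increases to $1$ as $\epsilon\to0$.
\end{proof}

\section*{Proof of Theorem \ref{T:conformal}}

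The lower bound follows from Courant's theorem and Theorem \ref{T:length}, and the last assertion follows from Lemma \ref{L:raise}(ii). By Proposition \ref{P:main}, the upper bound is a consequence of the next lemma.

\begin{lemma}\label{L:gluing}
There is a potential on $(S,g_0)$, with at most $\nu+C\ell(\Gamma)$ poles, whose zero set is regular and isotopic to $\Gamma$.
\end{lemma}

\begin{proof}
The sphere has only one complex structure up to diffeomorphism, so Lemma \ref{L:poles} provides potentials on the Riemann sphere $\hat\C$ with any given pattern. We will insert small copies of these into a fixed harmonic function on $S$.

The errors are corrected as follows. Suppose that $\Laplace\tilde h_\epsilon$ is a finite sum of point masses of total mass zero, plus a smooth function $e_\epsilon$ that is uniformly $O(\epsilon)$. Then $\int e_\epsilon=0$, so there is an $\eta_\epsilon$ with $\Laplace\eta_\epsilon=-e_\epsilon$ and $\|\eta_\epsilon\|_{C^1}=O(\epsilon)$. The function $h_\epsilon=\tilde h_\epsilon+\eta_\epsilon$ is a potential. Below, $\chi$ denotes a fixed cutoff function in a chart $z$, equal to $1$ near $z=0$.

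\smallskip
\emph{Case 1: every component of $\Gamma$ is contractible.} Then $\Gamma$ lies in a disc, and $\ell(\Gamma)=0$. Regard this disc as a subset of $\C$, so that $\Gamma$ also cuts $\hat\C$ into $\nu$ regions. Lemma \ref{L:poles} and uniformization give a potential $H(w)$ on $\hat\C$ with $\nu$ poles, one of them at $\infty$, whose zero set is isotopic to $\Gamma$ in $\C$. After changing the sign of $H$ and rescaling $w$ if necessary, $H=m\log|w|+O(1/|w|)$ near $\infty$, with $m>0$.

Let $h_0$ be a potential on $S$ with two poles, equal to $m\log|z|$ near one of them. Put
\[
\tilde h_\epsilon=h_0-m\log\epsilon+\chi\cdot\bigl(H(z/\epsilon)-m\log|z/\epsilon|\bigr).
\]
The function multiplying $\chi$ is harmonic and $O(\epsilon)$ near the support of $d\chi$. We therefore obtain a potential $h_\epsilon$ with $\nu$ poles, equal to $H(z/\epsilon)+\eta_\epsilon$ where $\chi=1$. For $R$ large and $\epsilon$ small, it is positive outside $\{|z|\le R\epsilon\}$. Inside this disc, its zero set is a rescaled $C^1$-small perturbation of that of $H$. It is therefore isotopic to $\Gamma$.

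\smallskip
\emph{Case 2: some component is not contractible.} Then $S$ has positive genus and $\ell=\ell(\Gamma)$ is at least the systole, so additive constants can be absorbed into $C\ell$.

Fix a meromorphic function $F$ on $S$, of degree $d\ge 1$. After composing it with a generic M\"obius transformation, we may assume that $0$ and $\infty$ are regular values and that the critical values have distinct arguments. Choose a smooth closed curve $\gamma\subset\C\setminus\{0\}$ that meets each ray from $0$ once and transversally, passes through all the critical values, and is straight near them. Regard $G=F^{-1}(\gamma)$ as a graph whose vertices are the preimages of the critical values. Its complement consists of $2d$ discs $U_i$, each of which is mapped biholomorphically by $F$ to one side of $\gamma$. These choices do not depend on $\Gamma$.

For $N\ge2$, let
\[
h_0=\Re\bigl((aF)^N+(aF)^{-N}\bigr),\qquad |a|=1 .
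\]
Its zero set $Z$ is the preimage of $2N$ equally spaced rays, and we choose $a$ so that these miss the critical values. Then $Z$ is regular away from the zeros and poles of $F$, and crosses each edge of $G$ at least $cN-1$ times, for a fixed $c>0$. On $U_i$ we use the chart $z=(aF)^{\pm1}$ that vanishes at a point of $U_i$. Thus $h_0=\Re(z^{-N}+z^N)$ there.

We first isotope $\Gamma$ so that it agrees with $Z$ near $G$, for some $N\le C\ell$. Start with a representative of length at most $2\ell$. Fix a finite-dimensional family $\Phi_x$ of diffeomorphisms close to the identity, such that $x\mapsto\Phi_x(p)$ is a submersion for every $p\in S$. By the area formula, the average number of points of $\Phi_x(\Gamma)\cap G$ is at most $C\ell$. So we may assume that $\Gamma$ avoids the vertices and crosses the edges transversally, in at most $C\ell$ points.

Any two points of $S$ can be joined by an arc that crosses $G$ a bounded number of times. Hence, by a bounded number of finger moves, each adding a bounded number of crossings, we can place each vertex in whichever of $S_\pm$ we wish and make $\Gamma$ meet every edge. The total number of crossings is then at most $C_2\ell$, whatever signs are chosen. Take $N\le C\ell$ with $cN-1\ge C_2\ell$, and give the vertices the signs of $h_0$. On each edge, $\Gamma$ now has no more crossings than $Z$, and the two numbers have the same parity. A small zigzag at an existing crossing adds two crossings to that edge alone, so we can make the numbers equal. After a further isotopy, $\Gamma$ agrees with $Z$ near $G$, with the same signs.

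Next we construct the local models. The set $\Gamma\cap U_i$ consists of $N$ arcs and some number $c_i$ of circles. Each circle is the outer boundary of a different region contained in $U_i$, so $\sum c_i\le\nu-1$. View $\Gamma\cap U_i$ in the $z$-plane, and continue its arcs along the rays $\Re z^{-N}=0$. We obtain a nodal pattern on $\hat\C$ with $N+1+c_i$ regions and a single vertex, at $\infty$, near which it is defined by $\Re z^{-N}$.

Apply Lemma \ref{L:poles} to this pattern, and uniformize by a coordinate $w$ with $w=z+O(1)$ at infinity. This gives a potential $H_i(w)$ with $N+1+c_i$ poles, all finite, such that
\[
H_i(w)=\Re\bigl(w^{-N}+O(w^{-N-1})\bigr)\quad\text{near }\infty ,
\]
with a holomorphic error term. The map $z\mapsto w$ is an orientation-preserving diffeomorphism of $\C$, and it takes each end of the pattern to a curve with the same asymptotic direction. Since diffeomorphisms of a disc fixing the boundary are isotopic to the identity, the zero set of $H_i$ in a large disc $\{|w|\le R\}$ reproduces $\Gamma\cap U_i$ up to isotopy, with matching endpoints.

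Finally, set
\[
\tilde h_\epsilon=h_0+\chi\cdot\bigl(\epsilon^{-N}H_i(z/\epsilon)-\Re z^{-N}\bigr)\quad\text{on }U_i ,
\]
and $\tilde h_\epsilon=h_0$ on $G$. The singularities of $h_0$ cancel, and the charges of each $H_i$ add up to zero. The function multiplying $\chi$ is again harmonic and $O(\epsilon)$ near the support of $d\chi$. We obtain a potential $h_\epsilon$ with
\[
\sum_i(N+1+c_i)\le 2d(N+1)+\nu-1\le\nu+C\ell
\]
poles. Where $\chi=1$, it equals $\epsilon^{-N}H_i(z/\epsilon)+\Re z^N+\eta_\epsilon$.

To find its zero set, fix $R$ large and $r$ small, and let $\epsilon\to0$. Outside the discs $\{|z|<r\}$, we have $h_\epsilon\to h_0$ in $C^1$. On $\{|w|\le R\}$, we have $\epsilon^Nh_\epsilon(\epsilon w)-H_i(w)\to0$ in $C^1$. On the annulus $R\epsilon\le|z|\le r$, with $\theta=\arg z$,
\[
|z|^Nh_\epsilon=\cos N\theta+O(R^{-1}+r^N),
\]
and this estimate can be differentiated in $\theta$. So the zero set crosses the annulus in $2N$ regular arcs, one close to each ray. Altogether, it is regular and isotopic to $\Gamma$.
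\end{proof}

\begin{proof}[Proof of Corollary \ref{C:conformal}]
If all components are contractible, then $\ell(\Gamma)=0$ and Theorem \ref{T:conformal} gives $\kappa(\Gamma)=\nu-1$. Otherwise, let $\gamma$ be a non-contractible component, and let $T$ be the Dehn twist about a curve whose geometric intersection number with $\gamma$ is not zero. The curves $T^n\gamma$ are pairwise non-homotopic, so $\ell(T^n\Gamma)\to\infty$ and hence $\kappa(T^n\Gamma)\to\infty$. But $\kappa(T^n\Gamma)$ is the value of $\kappa(\Gamma)$ for the metric $(T^n)^*g_0$. This proves (i).

For (ii), take a contractible embedded circle longer than the bound $Ck$ of Theorem \ref{T:length}, and use the lower semicontinuity of length under uniform convergence.
\end{proof}

\section*{Proof of Proposition \ref{P:noisotopy}}

Here we replace the discs around the poles by whole regions, and stretch a collar of $\Gamma$ without changing the gradient lines. The construction combines the subharmonic functions of \cite{Lisi} with the familiar use of thin necks to separate low eigenvalues from the rest of the spectrum, as in \cite{CdV}.

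After multiplying $\alpha_0$ by a positive function, we have $\alpha_0=f\,dt-\star d\psi$. The contact condition becomes
\[
\langle\nabla f,\nabla\psi\rangle-f\Laplace\psi>0 .
\]
Thus $\nabla\psi$ is transverse to $\Gamma$ and points into $S_+$, and $\pm\Laplace\psi<0$ at the critical points of $\psi$ in $S_\pm$. For large $A$, the functions $\psi_\pm=\mp e^{\mp A\psi}$ therefore satisfy $\pm\Laplace\psi_\pm<0$ on $\overline{S_\pm}$.

Choose oriented coordinates $(s,\theta)$ on a collar $[-3,3]\times\Gamma$ of $\Gamma=\{s=0\}$, with $\partial_s$ a positive multiple of $\nabla\psi$. On the collar, $\star d\psi_\pm=b_\pm\,d\theta$, where $b_\pm>0$ and $\pm\partial_sb_\pm<0$ for $\pm s\ge0$. Interpolating between $b_\pm$ and a large constant, we find a function $b>0$ that equals $b_\pm$ for $\pm s\ge2$, is constant for $|s|\le1$, and satisfies $s\,\partial_sb\le0$. Let $\sigma$ be the form equal to $b\,d\theta$ on the collar and to $\star d\psi_\pm$ on the rest of $S_\pm$. It is a positive multiple of $\star d\psi$.

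Let $\Sigma_\pm=S_\pm\setminus\{|s|<1\}$. These sets have $\nu$ components in all. For large $T$, define $u=\psi_\pm\pm T$ on $\Sigma_\pm$, and extend $u$ over $\{|s|<1\}$ so that $\partial_su>0$ and $u=0$ on $\Gamma$. Replace the conformal structure on the collar by that of $du^2+\sigma^2$, which agrees with the old one for $|s|\ge2$. As background metric, take the one with this conformal structure and a fixed area form $\Omega$. On $\Sigma_\pm$ it does not depend on $T$.

We now have $\star du=\sigma$ everywhere, so \eqref{E:eigen} holds with $\rho\,\Omega=-d\sigma/u$. The function $\rho$ is smooth, non-negative, supported in $\Sigma_+\cup\Sigma_-$, and of size $O(1/T)$. It is positive at the critical points of $u$, all of which lie outside the collar. For large $T$, the Poincar\'e inequality on the components of $\Sigma_\pm$ shows that Lemma \ref{L:bracket} applies with $n=\nu$. For small $\tau>0$, the pair \eqref{E:tanh} then has $\rho_\tau>0$ and $\lambda_\nu(\rho_\tau)>1$. By Courant's theorem, $\lambda_{\nu-1}(\rho_\tau)=1$ and this eigenvalue is simple.

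Applying Lemma \ref{L:raise}(i) to this pair gives a $k$-th eigenfunction for any larger $k$. In every case, the eigenfunction is a function of $u$ with positive derivative, so the Hodge star of its differential is a positive multiple of $\sigma$, and hence of $-\beta$. The proof of Theorem \ref{T:metric} now goes through with part (i) of Theorem \ref{T:Giroux} in place of part (ii). \qed

\end{document}
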